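\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\partial_+}
\newcommand{\pn}{\partial_-}
\newcommand{\hd}{\hat\delta}
\newcommand{\cO}{\mathcal O}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Density bounds with entropy of infinite variation]{Optimal lower bound on density for 1-D compressible Euler equations with entropy of infinite total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known lower bounds on density for large classical solutions of the one-dimensional full Euler equations assume that the entropy has finite total variation. We drop this assumption and consider bounded data with bounded first derivatives, away from vacuum, for any $\gamma>1$. If the oscillation of the entropy is below a threshold that depends only on the gas, we prove a lower bound on density of the optimal order $(1+t)^{-1}$. The velocity, the density and all first derivatives may be large. For entropy of arbitrary oscillation we obtain the order $(1+t)^{-3/2}$. If the data are periodic or have finite relative energy, the density stays between two positive constants independent of time.
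\end{abstract}
\maketitle

\noindent 2020 \textit{Mathematics Subject Classification:} 76N15, 35L65, 35Q31.

\section{{\bf Introduction}}

In the Lagrangian coordinate $x\in\R$, the motion of an inviscid gas is governed by
\begin{equation}\label{euler}
\tau_t-u_x=0,\qquad u_t+p_x=0,\qquad E_t+(up)_x=0 .
\end{equation}
Here $u$ is the velocity, $\tau=1/\rho$ is the reciprocal of the density, and $E=\frac12u^2+e$. We take the pressure and internal energy of a polytropic gas,
\begin{equation}\label{law}
p=K\exp(S/c_v)\,\tau^{-\gamma},\qquad e=\frac{p\tau}{\gamma-1},
\end{equation}
with constants $\gamma>1$ and $K,c_v>0$. A \emph{classical solution} is a solution $(u,\tau,S)\in C^1(\R\times[0,T))$ with $\tau>0$, where $0<T\le\infty$. Its entropy $S=S(x)$ is independent of time. Our standing assumption on the data is
\begin{equation}\label{H}
u,\ \tau,\ \rho,\ S,\ u_x,\ \tau_x,\ S'\quad\text{are bounded on $\R$ at $t=0$.}
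\end{equation}

Strict hyperbolicity fails at $\rho=0$, so one wants to know how fast a solution can approach vacuum. In the interaction of two strong isentropic rarefaction waves, the minimum of the density decays like $(1+t)^{-1}$; see \cite[\S82]{CF} and \cite{Jenssen}. No general lower bound can have a better order. For constant entropy this order was reached by Lin \cite{Lin} for rarefactive solutions, by Chen, Pan and Zhu \cite{CPZ2} for $1<\gamma<3$, and by Chen \cite{Chen17} for all classical solutions and all $\gamma>1$.

For variable entropy, Chen, Pan and Zhu \cite{CPZ} obtained the order $(1+t)^{-4/(3-\gamma)}$ when $1<\gamma<3$. Chen improved this to $(1+t)^{-1-\delta}$, for every small $\delta>0$, in \cite{Chen17}, and then to $(1+t)^{-1}$ in \cite{Chen20}. Besides \eqref{H}, these results require
\begin{equation}\label{BV}
\int_\R|S'(x)|\,dx<\infty ,
\end{equation}
as does the theory with far-field vacuum in \cite{CCZ}. The reason is that they rest on the \emph{upper} bound for the density due to Chen, Young and Zhang \cite{CYZ}, whose constant grows with the integral in \eqref{BV}.

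Condition \eqref{BV} excludes every nonconstant periodic or almost periodic entropy, however small. Such media are of particular interest for classical solutions, because repeated reflection can balance compression against rarefaction; see Temple and Young \cite{TY}. Without \eqref{BV}, the results above give no bound on the density, from above or below, that is uniform in $x$.

In this paper we do not assume \eqref{BV}. Our principal result, Theorem \ref{thm3}, gives the optimal order $(1+t)^{-1}$ whenever $\sup S-\inf S\le\varepsilon_0(\gamma)c_v$. The threshold is independent of the bounds in \eqref{H}. For arbitrary entropy we prove the order $(1+t)^{-3/2}$ in Theorem \ref{thm1}. For periodic or finite energy data, again with arbitrary entropy, Theorem \ref{thm2} shows that the density does not decay at all. We do not settle whether the order $(1+t)^{-1}$ follows from \eqref{H} alone.

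Section 2 states the results and explains the method. Theorems \ref{thm1} and \ref{thm2} are proved in Section 3. Section 4 reduces Theorem \ref{thm3} to an estimate on mean oscillation, which is proved in Section 5.

\section{{\bf Main results and ideas}}

We use the variables of \cite{Chen17}, with a constant factor moved from $\eta$ to $m$:
\[
m=\sqrt{\gamma K}\exp\Big(\frac S{2c_v}\Big),\qquad
\eta=\frac2{\gamma-1}\tau^{-\frac{\gamma-1}2},\qquad k=\frac{\gamma+1}4 .
\]
Then $p=m^2\tau^{-\gamma}/\gamma$, and the wave speed is $c=m\tau^{-2k}$. The Riemann variables and the gradient variables are
\[
s=u+m\eta,\qquad r=u-m\eta,\qquad
\alpha=u_x+\frac{p_x}c,\qquad \beta=u_x-\frac{p_x}c .
\]
Unless stated otherwise, $C$ denotes a positive constant depending only on $\gamma,K,c_v$ and the bounds in \eqref{H}. It never depends on $T$.

\begin{theorem}\label{thm1}
Every classical solution satisfying \eqref{H} obeys, on $\R\times[0,T)$,
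\begin{equation}\label{gen}
|u|+\eta\le C(1+t)^{1/2},\qquad \alpha,\beta\le C(1+t)^{1/2},\qquad
\rho\ge\frac1{C(1+t)^{3/2}} .
\end{equation}
\end{theorem}

The proof uses the energy flux through a characteristic. This flux controls a power of $c$ higher than the first, so characteristics have bounded average speed. It also controls the source terms in the equations for $s^2$ and $r^2$.

\begin{theorem}\label{thm2}
Let a classical solution satisfy \eqref{H} and one of the following conditions:
\begin{itemize}
\item[(a)] the initial data are periodic;
\item[(b)] $u(\cdot,0)-\bar u$ and $p(\cdot,0)-\bar p$ belong to $L^2(\R)$ for some constants $\bar u$ and $\bar p>0$.
\end{itemize}
Then, on $\R\times[0,T)$,
\[
C^{-1}\le\rho\le C,\qquad |u|\le C,\qquad u_x\le C .
\]
Here $C$ depends also on the period in case {\rm(a)}, and on the two $L^2$ norms in case {\rm(b)}.
\end{theorem}

In these cases the pressure has a positive spatial average. A particle that stayed near vacuum for a long time would therefore give the neighboring gas too much momentum.

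For general bounded data the density can decay, and we have the following sharp estimate.

\begin{theorem}\label{thm3}
For every $\gamma>1$ there is $\varepsilon_0>0$, depending only on $\gamma$, with the following property. If a classical solution satisfies \eqref{H} and
\begin{equation}\label{osc}
\sup S-\inf S\le\varepsilon_0\,c_v ,
\end{equation}
then
\[
\inf_{x\in\R}\rho(x,t)\ge\frac1{C(1+t)}\qquad\text{for }0\le t<T .
\]
\end{theorem}

The proof does not pass through a uniform upper bound on density. We localize the invariant domain of \cite{Chen20} to the region where the pressure is below a fixed level. It then suffices to bound $\alpha$ and $\beta$ on that level set. This amounts to excluding a sudden drop from a very high pressure.

Such a drop is a strong rarefaction, and it should produce a shock when time is reversed. The usual Riccati equations do not show this, because their coefficients contain $S'$. We use instead a Riccati equation for \emph{averages} of a Riemann invariant on the two sides of a characteristic. It follows from the conservation laws, and its errors involve only the oscillation of $S$. An induction on scales then shows that the solution has small mean oscillation. The idea of integrating a conservation law on either side of a characteristic is taken from Dafermos' work \cite{Dafermos} on continuous solutions of scalar equations. Our averages carry the weight $\tau^k$, the reciprocal of Lax's integrating factor \cite{Lax}.

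\begin{remark}
Constant entropy satisfies \eqref{osc}, so the order in Theorem \ref{thm3} is optimal. Neither of \eqref{BV} and \eqref{osc} implies the other. For example, \eqref{osc} admits $S=\frac12\varepsilon_0c_v\sin\phi(x)$ for every $\phi\in C^1$ with bounded derivative.
\end{remark}

\section{{\bf Arbitrary entropy: The proofs of Theorems \ref{thm1} and \ref{thm2}}}

\subsection{Equations along characteristics}
Let $\partial_\pm=\partial_t\pm c\,\partial_x$ be the derivatives along forward and backward characteristics. Put
\[
h=m^{\frac{\gamma-1}\gamma}\eta=\frac2{\gamma-1}(\gamma p)^{\frac{\gamma-1}{2\gamma}},\qquad
q=\frac{\gamma-1}{\gamma(\gamma+1)}m'\eta,\qquad \kappa=\frac{\gamma-1}{2k}.
\]
From \eqref{euler} we obtain
\begin{gather}
\pp s=\pn r=\tfrac1\gamma c\,m'\eta,\qquad
s_x=\alpha+\tfrac1\gamma m'\eta,\qquad r_x=\beta-\tfrac1\gamma m'\eta,\label{sr}\\
\pp h=-k\rho\,\kappa h\beta,\qquad \pn h=-k\rho\,\kappa h\alpha .\label{heq}
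\end{gather}
The Riccati equations of \cite{Chen11} read
\begin{equation}\label{ric}
\begin{aligned}
\pp\alpha&=k\rho\{q(3\alpha+\beta)+\alpha\beta-\alpha^2\},\\
\pn\beta&=k\rho\{-q(\alpha+3\beta)+\alpha\beta-\beta^2\}.
\end{aligned}
\end{equation}
They hold along every characteristic of a $C^1$ solution. Indeed, the first is the distributional identity $\alpha_t+(c\alpha)_x=-m'\eta_t/\gamma$, in which $c$ is $C^1$ while $\alpha$ and the right side are continuous. The second is symmetric.

\subsection{Energy flux and an invariant domain}
Since $p^2/c^2=\frac{\gamma-1}\gamma e$, we have $|u|p\le cE/\sqrt2$. Hence
\begin{equation}\label{flux}
cE\pm up\ge\tfrac14cE\ge C^{-1}c^{\,n},\qquad n=\frac{3\gamma-1}{\gamma+1}>1 .
\end{equation}

\begin{lemma}\label{triangle}
Assume \eqref{H}. The two characteristics through $(x_0,t_0)$ reach $t=0$ within distance $Ct_0$ of $x_0$. Along each of them, $\int_0^{t_0}cE\,dt\le Ct_0$.
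\end{lemma}

\begin{proof}
Take $x_0=0$. Let $x_1(t)$ be the forward characteristic from $(-L,0)$, and $x_2(t)$ the backward characteristic from $(L,0)$. They remain in $[-L,L]$ until they meet. Let $t_1$ be the smaller of $t_0$ and their meeting time. For $t<t_1$,
\begin{equation}\label{balance}
\frac d{dt}\int_{x_1}^{x_2}E\,dx=-(cE-up)\big|_{x_1}-(cE+up)\big|_{x_2}.
\end{equation}
By \eqref{flux}, $\int_0^{t_1}c^n\,dt\le CL$ on both curves. By H\"older's inequality, each travels a distance at most $CL^{1/n}t_0^{1-1/n}$. This is less than $L/2$ if $L=C_0t_0$ with $C_0$ large. For this $L$ we have $t_1=t_0$ and $x_1(t_0)<0<x_2(t_0)$.

Characteristics of one family do not cross, so those through $(0,t_0)$ stay in $[-L,L]$ down to $t=0$. Applying \eqref{balance} and \eqref{flux} to these two curves proves the second assertion.
\end{proof}

The next lemma localizes the invariant domain of \cite{Chen20}, where a multiple of $\eta$ is added to $\alpha$ and $\beta$.

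\begin{lemma}\label{invariant}
Assume \eqref{H}, and let $h_*,M_0>0$ and $t_1<T$. Suppose that $\alpha,\beta\le M_0$ at all points of $\R\times[0,t_1]$ where $t=0$ or $h=h_*$. Then
\[
\alpha,\beta\le M_0+Ch_*\qquad\text{on }\{h\le h_*,\ t\le t_1\},
\]
with $C$ independent of $h_*$ and $M_0$.
\end{lemma}

\begin{proof}
Choose $\Lambda>0$ with $|q|\le\Lambda h$. Set $L=5\Lambda/\kappa$ and $M_1=M_0+(L+6\Lambda)h_*$. Suppose that $\max\{\alpha,\beta\}+Lh\ge M_1$ at a point of $\{h\le h_*,\ t\le t_1\}$. Its characteristic triangle is compact by Lemma \ref{triangle}, so the triangle contains an earliest such point. At that point $t>0$ and $h<h_*$.

By symmetry we may assume that $\alpha\ge\beta$ there, so that $\alpha>6\Lambda h$. By \eqref{heq} and \eqref{ric},
\[
\pp(\alpha+Lh)=k\rho\big\{(\alpha+q-5\Lambda h)(\beta-\alpha)+\alpha(4q-5\Lambda h)\big\}<0 .
\]
Thus $\alpha+Lh>M_1$ and $h<h_*$ slightly earlier on the forward characteristic, which is a contradiction.
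\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
By \eqref{sr}, $|\pp(s^2)|+|\pn(r^2)|\le CcE$. Lemma \ref{triangle} therefore gives $s^2+r^2\le C(1+t)$, which is the first bound in \eqref{gen}. For the second, apply Lemma \ref{invariant} with $h_*=C(1+t_1)^{1/2}$ larger than the supremum of $h$ on $\R\times[0,t_1]$. The third follows by integrating $\tau_t=\frac12(\alpha+\beta)$. \qed

\subsection{Proof of Theorem \ref{thm2}}
We first show that
\begin{equation}\label{local}
\int_{x_0}^{x_0+1}(E+\tau)\,dx\le C\qquad\text{for all }x_0\text{ and }t .
\end{equation}
By Theorem \ref{thm1}, $u$, $\tau$ and $\rho$ are bounded on each strip $\R\times[0,t_1]$ with $t_1<T$. In case (a) the solution is periodic, by uniqueness in characteristic triangles. Then \eqref{local} follows from conservation over a period.

In case (b), define $\bar\tau(x)$ by $p(\bar\tau(x),S(x))=\bar p$, and let
\[
\mathcal H=\tfrac12(u-\bar u)^2+\int_{\bar\tau(x)}^\tau\big(\bar p-p(\tau',S(x))\big)\,d\tau'\ge0 .
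\]
Then $\mathcal H_t+((u-\bar u)(p-\bar p))_x=0$. On each strip the flux is bounded by a multiple of $\mathcal H$. Integration over trapezoids gives $\int\mathcal H(x,t)\,dx\le\int\mathcal H(x,0)\,dx\le C$. Since $E+\tau\le C(1+\mathcal H)$, we again obtain \eqref{local}.

Let $H$ be the supremum of $1+|s|+|r|$ over $\R\times[0,t_1]$. Lemma \ref{invariant} and \eqref{sr} give $s_x,r_x\le CH$ on this strip. Hence $|s(\cdot,t)|\ge\frac12|s(x,t)|$ on an interval of length $|s(x,t)|/(CH)\le1$ on one side of $x$. By \eqref{local}, $|s|^3\le CH$. The same holds for $r$, so $H\le C$. This proves the upper bounds for $|u|$, $\rho$ and $u_x$.

For the lower bound, \eqref{local} and Jensen's inequality give a constant $p_*>0$ with $\int_{x_0}^{x_0+1}p\,dx\ge2p_*$. Moreover,
\[
\frac d{dt}\int_{x_0}^{x_0+1}(x_0+1-x)\,u\,dx=p(x_0,t)-\int_{x_0}^{x_0+1}p\,dx .
\]
Since $u$ is bounded, any time interval on which $p(x_0,t)<p_*$ has length at most $C$. We have $\tau\le C$ when $t=0$ or $p\ge p_*$, and $\tau_t=u_x\le C$ everywhere. Thus $\tau\le C$. \qed

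\section{{\bf Entropy of small oscillation: The proof of Theorem \ref{thm3}}}

\subsection{Flat intervals}
Let $\delta>0$ be a small number depending only on $\gamma$, and take $\varepsilon_0=\delta^3$. Multiplying $t$ and dividing $u$ by a constant divides $m$ by that constant. Under \eqref{osc} we may therefore assume
\begin{equation}\label{mclose}
|m-1|\le\delta^3 .
\end{equation}

We measure the distance between states $U=(u,\tau)$ in the Riemannian metric $\tau^{\gamma-1}du^2+\tau^{-2}d\tau^2$. By an \emph{interval} $I$ we mean a compact spatial interval, with center $x_I$, at a time $t_I$. Let $U_I=(u_I,\tau_I)$ be the mean of $U$ over $I$. We define the \emph{duration} and the \emph{size} of $I$ by
\[
\theta(I)=|I|\,\tau_I^{2k},\qquad \mu(I)=|I|\,\tau_I^{\,b},\qquad b=\frac{3\gamma-1}4 .
\]
Thus $\theta(I)=\mu(I)\tau_I^{(3-\gamma)/4}$. We call $I$ \emph{flat} if
\[
\frac1{|I|}\int_I\dist(U,U_I)\,dx\le\delta .
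\]

Put $a_I=\tau_I^{-(\gamma-1)/2}$. Passing to the \emph{frame of $I$} means replacing the solution by
\[
\Big(\frac{u-u_I}{a_I},\ \frac\tau{\tau_I},\ m\Big)\big(x_I+|I|x,\ t_I+\theta(I)t\big).
\]
This is again a solution of \eqref{euler} satisfying \eqref{mclose}. In this frame $I=[-\frac12,\frac12]$, $t_I=0$ and $U_I=U_*:=(0,1)$. The change of states is an affine isometry, so flatness is preserved. All sizes are divided by $\mu(I)$. Flatness and size are also preserved by the two symmetries
\begin{equation}\label{sym}
(x,t,u)\mapsto(-x,t,-u),\qquad (x,t,u)\mapsto(-x,-t,u).
\end{equation}

The following proposition is the main step. It uses no bound on $m'$, and it is proved in Section 5.

\begin{proposition}\label{key}
For every sufficiently small $\delta>0$, depending only on $\gamma$, there is $C_*=C_*(\gamma,\delta)$ with the following property. Let $I$ be an interval. Suppose that a classical solution satisfying \eqref{mclose} is defined for $|t-t_I|\le C_*\theta(I)$, and that all intervals of size at most $\mu(I)/2$ at these times are flat. Then $I$ is flat.
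\end{proposition}

We also need two estimates that are established on the way to it. In a given frame, write
\[
\sd=\dist(U,U_*),\qquad \hd=\delta\log(1/\delta).
\]
Note that $|\log\tau|\le\sd$ and $|u|\le\sd\exp(C\sd)$. In the next two lemmas, $C$ depends only on $\gamma$.

\begin{lemma}\label{slice}
In the frame of an interval, suppose that all intervals of size at most $\frac18$ are flat for $0\le t\le1$. Then
\[
\int_{-10}^{10}\exp\Big(\frac{\sd}{C\delta}\Big)dx\le C\qquad\text{for }0\le t\le1 .
\]
\end{lemma}

\begin{lemma}\label{trace}
In the frame of an interval, suppose that all intervals of size at most $\frac12$ are flat for $0\le t\le1$. Then the forward characteristic $x=\Gamma(t)$ from the origin satisfies
\[
\max_{0\le t\le1}|\Gamma(t)-t|\le C\hd,\qquad
\int_0^1\exp\Big(\frac{\sd(\Gamma(t),t)}{C\hd}\Big)dt\le C .
\]
\end{lemma}

\subsection{An interior gradient bound}
The next lemma uses a standard doubling argument, as in \cite{PQS}.

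\begin{lemma}\label{interior}
Suppose that a classical solution satisfies $L^{-1}\le\tau\le L$ on a closed square $Q$ in the $(x,t)$-plane. Then $|\alpha|+|\beta|$ at the center of $Q$ is bounded in terms of $\gamma$, $L$, the side of $Q$, and the bounds on $m$, $1/m$ and $m'$.
\end{lemma}

\begin{proof}
Let $A=\max\{|\alpha|,|\beta|\}$, and maximize over $Q$ the product of $A$ and the Euclidean distance to $\partial Q$. Let $A_1$ and $r_1$ be the two factors at a maximum point $P_1$. It suffices to bound $A_1r_1$.

We have $A\le2A_1$ on the disk of radius $r_1/2$ about $P_1$. By symmetry assume $|\alpha(P_1)|=A_1$. By \eqref{heq} and \eqref{ric}, the function $y=h^{1/\kappa}\alpha$ satisfies
\[
\pp y=k\rho h^{1/\kappa}\{q(3\alpha+\beta)-\alpha^2\}\le CA_1-C^{-1}y^2
\]
on this disk, and $|y(P_1)|\ge A_1/C$. Suppose that $A_1$ exceeds a suitable constant, as we may. Then $\pp y\le-y^2/C$ wherever $|y|\ge|y(P_1)|$. Follow the forward characteristic from $P_1$ into the future if $y(P_1)<0$, and into the past if $y(P_1)>0$. As $y$ is finite, the curve must leave the disk within time $C/A_1$. Leaving takes time at least $r_1/C$. Hence $A_1r_1\le C$.
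\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Fix $t^*<T$ and put
\[
M=1+t^*+\sup_{\R\times[0,t^*]}\tau .
\]
This is finite by Theorem \ref{thm1}. We must show that $M\le C(1+t^*)$.

\smallskip
\emph{Step 1. There is a constant $C_1$ such that every interval of size at most $1$ is flat when}
\begin{equation}\label{range}
C_1\le t\le t^*-C_1M^{1/2}.
\end{equation}
For $t\le t^*$, Theorem \ref{thm1} gives
\begin{equation}\label{Bbound}
\tau^{(3-\gamma)/4}\le C\min\{(1+t)^{3/4},M^{1/2}\}.
\end{equation}
Indeed, the left side is at most $1+\tau^{1/2}$ if $\gamma\le3$, and at most $C(1+\eta^{1/2})\le C(1+t)^{1/4}$ if $\gamma>3$.

Let $t_0$ satisfy \eqref{range}, and put $t'=\min\{t_0/2,t^*-t_0\}$. Let $B$ be the supremum of $\tau^{(3-\gamma)/4}$ on the strip $|t-t_0|\le t'$. Every interval in this strip has $\theta\le B\mu$. By \eqref{Bbound}, $2C_*B\le t'$ if $C_1$ is large.

Suppose that an interval $I_0$ at time $t_0$ has size at most $1$ and is not flat. Repeated use of Proposition \ref{key} gives nonflat intervals $I_j$ with
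\[
\mu(I_j)\le2^{-j},\qquad |t_{I_{j+1}}-t_{I_j}|\le C_*B\,2^{-j}.
\]
All of them lie in the strip. By Theorem \ref{thm1} and Lemma \ref{interior}, the functions $\tau,\rho,u_x,\tau_x$ are bounded on this strip. Thus $|I_j|\to0$, and $I_j$ is flat for large $j$. This is a contradiction.

\smallskip
\emph{Step 2. From means to point values.}
Let $\ell_0\le1$ be a small constant. Call $I$ \emph{small} if $|I|,\mu(I),\theta(I)\le\ell_0$ and both times $t_I\pm1$ satisfy \eqref{range}. We claim that
\begin{equation}\label{point}
\tfrac12\tau_I\le\tau(x_I,t_I)\le2\tau_I\qquad\text{if $I$ is small.}
\end{equation}
By Step 1, Lemmas \ref{slice} and \ref{trace} apply in the frame of $I$, also after the symmetries \eqref{sym}. In this frame $|m'|\le C\ell_0$. By \eqref{sr} and Lemma \ref{trace}, along the forward characteristic from the origin,
\[
\int_0^1|\pp s|\,dt\le C\ell_0,\qquad
\int_0^1\Big|s-\frac2{\gamma-1}\Big|\,dt\le C(\gamma)\hd .
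\]
So $s(0,0)$ is within $C\ell_0+C(\gamma)\hd$ of $\frac2{\gamma-1}$. By symmetry, so is $-r(0,0)$. This gives \eqref{point} when $\delta$ is small in terms of $\gamma$, and $\ell_0$ is small in terms of the data.

\smallskip
\emph{Step 3. The gradient on the level set $h=1$.}
Put $t_1=\max\{0,\,t^*-C_1M^{1/2}-2\}$. Suppose that $h(x_0,t_0)=1$ and $C_1+2\le t_0\le t_1$. By continuity there is an interval $I$ centered at $(x_0,t_0)$ with
\[
\max\{|I|,\mu(I),\theta(I)\}=\ell_0/2 .
\]
By \eqref{point}, $C^{-1}\le\tau_I\le C$. Hence $|I|,\theta(I)\ge C^{-1}$.

Translate $I$ by at most $|I|$ in space and at most $\theta(I)$ in time. By Lemma \ref{slice}, used in both time directions, the mean of $\tau$ changes by a factor $1+O(\delta)$. All these translates are therefore small. By \eqref{point}, $C^{-1}\le\tau\le C$ on a square of side $C^{-1}$ centered at $(x_0,t_0)$. Lemma \ref{interior} gives $\alpha,\beta\le C$ at $(x_0,t_0)$.

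\smallskip
\emph{Step 4. Conclusion.}
For $t\le C_1+2$ we have $\alpha,\beta\le C$ by Theorem \ref{thm1}. Lemma \ref{invariant} with $h_*=1$ now gives $\tau_t\le C$ on $\{h\le1,\ t\le t_1\}$. Where $h\ge1$ we have $\tau\le C$. Hence $\tau\le C(1+t)$ for $t\le t_1$.

The remaining time interval has length at most $CM^{1/2}$. On it $\tau_t\le C(1+t^*)^{1/2}$, by Theorem \ref{thm1}. Therefore
\[
M\le C(1+t^*)+C(1+t^*)^{1/2}M^{1/2},
\]
and so $M\le C(1+t^*)$. \qed

\section{{\bf Mean oscillation: The proof of Proposition \ref{key}}}

In this section $C$ and the constants in $O(\cdot)$ depend only on $\gamma$, and $\delta$ is small.

\subsection{Estimates on time slices}
We use the John--Nirenberg inequality \cite{JN} in the form due to John and Str\"omberg \cite{Stromberg}. We include the short proof for maps into a metric space.

\begin{lemma}\label{JN}
Let $f$ be a continuous map from a compact interval $J_0$ to a metric space, and let $\omega>0$. Suppose that for each dyadic subinterval $J$ of $J_0$, including $J_0$, there is a point $P_J$ with
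\[
|\{x\in J:\dist(f,P_J)>\omega\}|\le|J|/8 .
\]
Then $\int_{J_0}\exp(\dist(f,P_{J_0})/(4\omega))\,dx\le C|J_0|$.
\end{lemma}

\begin{proof}
Let $B=\{\dist(f,P_{J_0})>\omega\}$. The maximal dyadic intervals $J$ with $|B\cap J|>|J|/4$ cover $B$ up to a null set. Their total length is at most $|J_0|/2$. Each has $|B\cap J|\le|J|/2$, so it contains a point where $f$ is within $\omega$ of both $P_J$ and $P_{J_0}$. Thus $\dist(P_J,P_{J_0})\le2\omega$. Iteration gives
\[
|\{\dist(f,P_{J_0})>(2j+1)\omega\}|\le2^{-j}|J_0|,
\]
which implies the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{slice}]
If $J$ is flat, then
\[
\int_J|\tau-\tau_J|=2\int_J(\tau_J-\tau)_+\le2\tau_J\int_J|\log(\tau/\tau_J)|\le2\delta\tau_J|J| .
\]
So both halves of $J$ have smaller size than $J$. Consequently, if $\mu(J)\le\frac18$, all dyadic subintervals of $J$ are flat. Lemma \ref{JN} with $\omega=8\delta$ then gives
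\begin{equation}\label{expJ}
\int_J\exp\big(\dist(U,U_J)/(32\delta)\big)\,dx\le C|J| .
\end{equation}

Consider a time at which $\frac12\le\int_{-1/2}^{1/2}\tau\,dx\le2$. Fix $\ell=\ell(\gamma)$, the reciprocal of an integer, with $4^b\ell\le\frac18$. Some interval $J_0\subset[-\frac12,\frac12]$ of length $\ell$ has $\tau_{J_0}\le2$. Slide it continuously through $[-10,10]$. As long as the translate $J$ has $\tau_J\le4$, its size is at most $\frac18$, so it is flat. The means of two flat intervals of length $\ell$ that overlap in at least half their length are at distance at most $4\delta$. Thus $\dist(U_J,U_{J_0})\le C\delta$, and $\tau_J$ never reaches $4$. By \eqref{expJ},
\begin{equation}\label{expJ0}
\int_{-10}^{10}\exp\big(\dist(U,U_{J_0})/(C\delta)\big)\,dx\le C .
\end{equation}

Fix a smooth $\chi\ge0$ that is supported in $(-1,1)$, is positive on $[-\frac12,\frac12]$, and has integral $1$. Write $f_\chi=\int\chi f\,dx$. By \eqref{expJ0}, both $U_\chi$ and the mean of $U$ over $[-\frac12,\frac12]$ are within $C\delta$ of $U_{J_0}$. Since $\int\chi'=0$, it also gives
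\[
\frac{d\tau_\chi}{dt}=-\int\chi'u\,dx=O(\delta),\qquad
\frac{du_\chi}{dt}=\int\chi'p\,dx=O(\delta).
\]
At $t=0$ the mean over $[-\frac12,\frac12]$ is $U_*$. By continuity in time, all these means stay within $C\delta$ of $U_*$ for $0\le t\le1$. The lemma follows from \eqref{expJ0}.
\end{proof}

Let $\cO_j$ denote any quantity bounded in absolute value by $C(\sd+\delta)^j\exp(C\sd)$. In the setting of Lemma \ref{slice}, for $j=1,2,3$ and every interval $J\subset[-10,10]$,
\begin{equation}\label{Oj}
\int_{-10}^{10}|\cO_j|\,dx\le C\delta^j,\qquad
\int_J|\cO_j|\,dx\le C\hd^{\,j}(|J|+\delta).
\end{equation}
For the second bound, note that the set where $\sd>C'\hd$ contributes $O(\delta^4)$ if $C'$ is large.

\subsection{Estimates along a characteristic}
Introduce
\[
v=\tau-1,\quad P=p-\frac1\gamma,\quad
\mathcal E=E-\frac1{\gamma(\gamma-1)}+\frac v\gamma,\quad
\sigma=u+\eta-\frac2{\gamma-1}.
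\]
By Taylor's formula and \eqref{mclose},
\begin{equation}\label{taylor}
\begin{aligned}
P&=-v+2kv^2+\cO_3,&\qquad \mathcal E&=\tfrac12(u^2+v^2)+\cO_3,\\
c&=1-2kv+\cO_2,& \sigma&=u-v+kv^2+\cO_3 .
\end{aligned}
\end{equation}
We have $\mathcal E_t+(uP)_x=0$. So for each constant $\nu$ there is an exact conservation law
\[
(\Phi_\nu)_t+(\Psi_\nu)_x=0,\qquad
\Phi_\nu=u-v+\nu\mathcal E,\qquad \Psi_\nu=u+P+\nu uP .
\]
We use $\nu=\gamma$ in this subsection and $\nu=k$ in the next.

Define $W$ by $W_x=\Phi_\gamma$ and $W_t=-\Psi_\gamma$. Then $W_x=\cO_1$ and $W_t+W_x=\cO_2$. In the setting of Lemma \ref{slice}, take two points with $0\le t_i\le1$ and $|x_i-t_i|\le2$. If their values of $x-t$ differ by at most $g$, where $\hd\le g\le2$, then
\begin{equation}\label{W}
|W(x_1,t_1)-W(x_2,t_2)|\le C\hd\,g .
\end{equation}
To see this, join the points by two horizontal segments and a segment of the line $x-t=\xi$, where $0\le\xi-(x_1-t_1)\le g$. By \eqref{Oj}, the horizontal segments contribute $O(\hd g)$. The third segment contributes $O(\hd^2)$ after averaging over $\xi$.

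\begin{proof}[Proof of Lemma \ref{trace}]
At first we use only the hypothesis of Lemma \ref{slice}. With $n$ as in \eqref{flux}, completing the square gives the identity
\[
c\Phi_\gamma-\Psi_\gamma=\frac{\gamma c}2\Big(u+\frac1\gamma-\frac pc\Big)^2
+\frac{\gamma+1}{2\gamma(\gamma-1)}\big(m^{3-n}c^n-1-n(c-1)\big).
\]
Put
\[
F=c\Big(u+\frac1\gamma-\frac pc\Big)^2+c^n-1-n(c-1)\ge0 .
\]
We have $c^n\le C(1+F)$ and $p/c=m\tau^{-(\gamma-1)/2}/\gamma$. The strict convexity of $c^n$ and \eqref{mclose} therefore give
\begin{gather*}
c\Phi_\gamma-\Psi_\gamma\ge C^{-1}F-C\delta^3,\\
|c-1|\le C(F^{1/2}+F),\qquad \min\{1,\sd^2\}\le C(F+\delta^3).
\end{gather*}

Suppose that $|\Gamma(t)-t|\le1$ on $[0,t_1]\subset[0,1]$. Set
\[
f=\int_0^{t_1}F(\Gamma(t),t)\,dt,\qquad g=|\Gamma(t_1)-t_1|+\hd .
\]
The derivative of $W$ along $\Gamma$ is $c\Phi_\gamma-\Psi_\gamma$, so \eqref{W} gives $f\le C\hd g$. Also $g\le\hd+C(f^{1/2}+f)$. Hence $g\le C\hd$ and $f\le C\hd^2$. By continuity this holds for all $t_1\le1$, which proves the first assertion. Chebyshev's inequality gives, for a suitable $C$,
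\begin{equation}\label{median}
|\{t\in[0,1]:\sd(\Gamma(t),t)>C\hd\}|\le\tfrac18 .
\end{equation}

Now let $[t',t'']$ be a proper dyadic subinterval of $[0,1]$. By Lemma \ref{slice} and continuity, there is an interval $I'$ centered at $(\Gamma(t'),t')$ with $\theta(I')=t''-t'$ and $|I'|\le2$. Its size is at most $\int_{I'}\tau^b$ if $b\ge1$, and equals $|I'|^{1-b}(\int_{I'}\tau)^b$ if $b<1$. In both cases $\mu(I')\le2+C\delta\le4$. So the hypothesis of Lemma \ref{slice} holds in the frame of $I'$. By \eqref{median} in that frame, $U(\Gamma(t),t)$ is within $C\hd$ of $U_{I'}$ on at least seven eighths of $[t',t'']$. Lemma \ref{JN}, applied to $t\mapsto U(\Gamma(t),t)$, completes the proof.
\end{proof}

A subscript $\Gamma$ will denote the value at $(\Gamma(t),t)$. Lemma \ref{trace} implies
\begin{equation}\label{OGamma}
\int_0^1|\cO_j|_\Gamma\,dt\le C\hd^{\,j},\qquad j=1,2,3 .
\end{equation}

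\subsection{An averaged Riccati equation}
On each time slice we use the coordinate
\[
Y=\int_{\Gamma(t)}^x\tau^k\,dx' .
\]
For $\lambda>0$ define
\begin{equation}\label{ZD}
\begin{aligned}
Z(t)&=\int_{-1}^1\sgn\zeta\,(1-|\zeta|)^2\,\sigma\,d\zeta,\\
Q(t)&=\frac k2\int_{-1}^1\sgn\zeta\,(1-|\zeta|)^2\,\sigma^2\,d\zeta,\\
D(t)&=\int_{-1}^1(1-|\zeta|)(\sigma-\sigma_\Gamma)^2\,d\zeta,
\end{aligned}
\end{equation}
where $\sigma$ is evaluated at $Y=\lambda\zeta$. The kernel in $Z$ is odd, so the Cauchy--Schwarz inequality gives $Z^2\le D$.

\begin{lemma}\label{step}
Under the hypothesis of Lemma \ref{trace}, for $\delta\le\lambda\le1$ and $0\le t\le1$,
\begin{equation}\label{onestep}
(Z+Q)(t)-(Z+Q)(0)=-\frac k\lambda\int_0^tD\,dt'+O(\hd^3/\lambda).
\end{equation}
Moreover, there is an interval $I'$ of size $1$ centered at $(\Gamma(1),1)$ with
\begin{equation}\label{next}
\tau_{I'}=1+O(\delta),\qquad \sigma(U_{I'})=O(\hd^2).
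\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_k$, $\Psi=\Psi_k$ and $G=1+kv$. By \eqref{taylor},
\[
\Phi=u-v+\tfrac k2(u^2+v^2)+\cO_3,\qquad \Psi=u-v+2kv^2-kuv+\cO_3 .
\]
Multiplying out, we find
\begin{equation}\label{algebra}
\begin{aligned}
\Phi&=\tau^k(\sigma+\tfrac k2\sigma^2)+\cO_3,&\quad ku+cG&=1+k\sigma+\cO_2,\\
c\Phi-\Psi&=\tfrac k2\sigma^2+\cO_3,& ku\Phi+G\Psi&=\Phi+\tfrac k2\sigma^2+\cO_3 .
\end{aligned}
\end{equation}

Let $X=\int_{\Gamma(t)}^xG\,dx'$. Then $X_x=G$ and $X_t=ku-(ku+cG)_\Gamma$. We do not need $X$ to be monotone. Since $G=\tau^k+\cO_2$ and $\lambda\ge\delta$, \eqref{Oj} gives
\begin{equation}\label{XY}
|Y-(x-\Gamma)|\le C\hd\lambda,\qquad |X-Y|\le C\hd^2\lambda
\qquad\text{for }|x-\Gamma|\le2\lambda .
\end{equation}

Let $\varphi(\zeta)=(1-\zeta)_+^2$. By \eqref{XY}, $\varphi(X/\lambda)$ vanishes near $x=\Gamma+2\lambda$. Thus
\[
\frac1\lambda\int_\Gamma^{\Gamma+2\lambda}\varphi'(X/\lambda)\,G\,dx=-1 .
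\]
Using this and the conservation law, and integrating by parts, we obtain
\[
\frac d{dt}\int_\Gamma^{\Gamma+2\lambda}\varphi\Big(\frac X\lambda\Big)\Phi\,dx
=\frac1\lambda\int_\Gamma^{\Gamma+2\lambda}\varphi'\Big(\frac X\lambda\Big)
\big\{X_t\Phi+G\Psi+G\,(c\Phi-\Psi)_\Gamma\big\}\,dx .
\]
By \eqref{algebra} and Young's inequality, the expression in braces is
\[
\tfrac k2\sigma^2-k\sigma\sigma_\Gamma+\tfrac k2\sigma_\Gamma^2+\cO_3+(\cO_3)_\Gamma .
\]
We replace $X$ by $Y$ and use $dY=\tau^kdx$. By \eqref{Oj} and \eqref{XY}, the integral on the left is
\[
\lambda\int_0^1(1-\zeta)^2(\sigma+\tfrac k2\sigma^2)\,d\zeta+O(\lambda\hd^3).
\]
By these bounds and \eqref{OGamma}, the right side is
\[
-k\int_0^1(1-\zeta)(\sigma-\sigma_\Gamma)^2\,d\zeta ,
\]
up to an error of norm $O(\hd^3)$ in $L^1(0,1)$. On $[\Gamma-2\lambda,\Gamma]$ we repeat the calculation with $\varphi(\zeta)=(1+\zeta)_+^2$. There the quadratic term has the opposite sign. Subtracting the two identities and integrating in time gives \eqref{onestep}.

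By Lemma \ref{slice} and continuity, there is an interval $I'$ of size $1$ centered at $(\Gamma(1),1)$, with $|I'|=1+O(\delta)$ and $U_{I'}=U_*+O(\delta)$. At its endpoints $x-t=\pm\frac12+O(\hd)$. By \eqref{W},
\[
\int_{I'}\Phi_\gamma\,dx=\int_{-1/2}^{1/2}\Phi_\gamma(x,0)\,dx+O(\hd^2).
\]
Now $\Phi_\gamma=u-v+\cO_2$, and $u-v$ has mean zero on the initial interval. So $u_{I'}-v_{I'}=O(\hd^2)$, and \eqref{next} follows.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We work in the frame of $I$, so that all intervals of size at most $\frac12$ are flat for $|t|\le C_*$. Let $N\ge1$ be a large number, to be fixed before $\delta$. Constants $C_N$ depend on $\gamma$ and $N$. The notation $o(\cdot)$ refers to $\delta\to0$ with $N$ fixed, uniformly over all solutions considered.

\smallskip
\emph{Step 1. Iteration along a characteristic.}
Let $|x_0|\le5$ and $0\le t_0\le1$, and let $\Gamma$ be the forward characteristic through $(x_0,t_0)$. Fix $\lambda$ and an integer $j_0$ with
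\[
\delta^{2/3}\le\lambda\le\delta^{1/3},\qquad 1\le j_0\le N/\delta .
\]
Define $Z$ and $D$ along $\Gamma$ by \eqref{ZD}, in the frame of $I$.

By Lemma \ref{slice} there is an interval $I_0$ of size $1$ centered at $(x_0,t_0)$, with $\tau_{I_0}=1+O(\delta)$. Lemma \ref{step} yields successively intervals $I_1,\dots,I_{j_0}$ of size $1$, centered on $\Gamma$ at the times $t_{j+1}=t_j+\theta(I_j)$. Put $a_j=a_{I_j}$ and $\sigma_j=\sigma(U_{I_j})$. In the frame of $I_j$, the function $\sigma$ becomes $(\sigma-\sigma_j)/a_j$. The coordinate $Y$ becomes $Y/a_j$, because $|I_j|\tau_{I_j}^k=\tau_{I_j}^{k-b}=a_j$. By \eqref{next},
\begin{equation}\label{drift}
a_{j+1}=(1+O(\delta))\,a_j,\qquad |\sigma_{j+1}-\sigma_j|\le C\hd^2a_j .
\end{equation}
Hence $C_N^{-1}\le a_j\le C_N$ and $t_{j_0}\le C_N/\delta$. We choose $C_*$ larger than this last bound, which justifies every application of the lemma. Also $\delta\le\lambda/a_j\le1$ when $\delta$ is small.

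Reparametrize time by $\vartheta\in[0,j_0]$, with $\vartheta$ affine on each $[t_j,t_{j+1}]$ and $\vartheta(t_j)=j$. On $[j,j+1]$ put
\[
Q_j=\frac k{2a_j}\int_{-1}^1\sgn\zeta\,(1-|\zeta|)^2(\sigma-\sigma_j)^2\,d\zeta .
\]
Apply \eqref{onestep} in the frame of $I_j$ with width $\lambda/a_j$, and multiply by $a_j$. The factors $a_j$ cancel in the main term, and we get
\[
\Big|(Z+Q_j)(\vartheta)-(Z+Q_j)(j)+\frac k\lambda\int_j^\vartheta D\,d\vartheta'\Big|
\le C_N\frac{\hd^3}\lambda,\qquad j\le\vartheta\le j+1 .
\]
By \eqref{Oj}, $\int_{-1}^1(\sigma-\sigma_j)^2d\zeta\le C_N\hd^2$, and so $|Q_j|\le C_N\hd^2$. Together with \eqref{drift}, this also gives $|Q_{j+1}-Q_j|\le C_N\hd^3$ at $\vartheta=j+1$. Summing over $j$, we find for $0\le\vartheta\le j_0$ that
\begin{equation}\label{long}
\Big|Z(\vartheta)-Z(0)+\frac k\lambda\int_0^\vartheta D\,d\vartheta'\Big|
\le R:=C_N\Big(\hd^2+\frac{j_0\hd^3}\lambda\Big).
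\end{equation}

Suppose that $Z(0)=-R-y_0$ with $y_0>0$. Put $y(\vartheta)=y_0+\frac k\lambda\int_0^\vartheta D$. Then $Z\le-y$ by \eqref{long}. Since $D\ge Z^2$, we get $y'\ge\frac k\lambda y^2$. But $y$ is finite on $[0,j_0]$, so $y_0\le\lambda/(kj_0)$. This bounds $Z(0)$ from below. The second symmetry in \eqref{sym} preserves $\sigma$ and forward characteristics, and it changes the sign of $Z$. The same argument in the past therefore bounds $Z(0)$ from above:
\begin{equation}\label{Zbound}
|Z(0)|\le R+\frac\lambda{kj_0}.
\end{equation}

\smallskip
\emph{Step 2. Oscillation at large scales.}
On each time slice, let $\sigma^\lambda$ be the mollification of $\sigma$ in the variable $Y$, at scale $\lambda$, with kernel $2(1-|\zeta|)_+^3$. It does not depend on the origin of $Y$. On $\Gamma$ we have $\partial_Y\sigma^\lambda=6Z/\lambda$. Since $(x_0,t_0)$ was arbitrary, \eqref{Zbound} gives
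\[
|\partial_Y\sigma^\lambda|\le\frac C{j_0}+C_N\Big(\frac{\hd^2}\lambda+\frac{j_0\hd^3}{\lambda^2}\Big)
\qquad\text{for }|x|\le5,\ 0\le t\le1 .
\]
Set $\lambda_1=\delta^{1/3}$ and $\lambda_0=\delta^{2/3}$. Taking $j_0=\lfloor N/\delta\rfloor$ and $j_0=\lfloor\delta^{-5/6}\rfloor$ respectively, we obtain for small $\delta$
\begin{equation}\label{two}
|\partial_Y\sigma^{\lambda_1}|\le\frac{C\delta}N+o(\delta),\qquad
|\partial_Y\sigma^\lambda|\le\delta^{3/4}\quad\text{for }\lambda_0\le\lambda\le8\lambda_0 .
\end{equation}
On $[-1,1]$, the function $\sigma^{\lambda_0}$ differs from $(\sigma^{\lambda_0})^{\lambda_1}$ by at most $\lambda_1\delta^{3/4}=o(\delta)$. The latter function equals $(\sigma^{\lambda_1})^{\lambda_0}$, so its derivative obeys the first bound in \eqref{two}. Hence
\begin{equation}\label{coarse}
|\sigma^{\lambda_0}(x,t)-\sigma^{\lambda_0}(0,t)|\le\frac{C\delta}N+o(\delta)
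\qquad\text{for }|x|\le1,\ 0\le t\le1 .
\end{equation}

\smallskip
\emph{Step 3. Oscillation at small scales.}
Let $\Gamma$ start from $(\xi,0)$ with $|\xi|\le2$, and take $\lambda=8\lambda_0$ and $j_0=1$. Both $|I_0|$ and $\theta(I_0)$ are $1+O(\delta)$. By Lemma \ref{trace}, $|\Gamma(t)-\xi-t|\le C\hd=o(\lambda_0)$ for $0\le t\le\frac12$. By \eqref{two}, $|Z|\le C\lambda_0\delta^{3/4}$ at these times. So \eqref{long} gives
\[
\int_0^{1/2}D\,dt\le C\lambda_0^2\delta^{3/4}+C_N(\lambda_0\hd^2+\hd^3)=o(\delta^2).
\]
By \eqref{Oj}, the points with $|x-\xi-t|\le\lambda_0$ have $|Y|\le2\lambda_0$. Therefore
\[
\int_{|x-\xi-t|\le\lambda_0}|\sigma-\sigma^{\lambda_0}|^2\,dY
\le4\int_{|Y|\le3\lambda_0}|\sigma-\sigma_\Gamma|^2\,dY\le C\lambda_0D .
\]
The rectangle $[-1,1]\times[0,\frac12]$ is covered by $O(1/\lambda_0)$ of these strips. Summing over them and using \eqref{coarse}, we get
\[
\int_0^{1/2}\!\!\int_{-1}^1|\sigma(x,t)-\sigma^{\lambda_0}(0,t)|^2\,\tau^k\,dx\,dt
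\le\frac{C\delta^2}{N^2}+o(\delta^2).
\]
By \eqref{Oj}, $\sigma^{\lambda_0}(0,t)=O(\hd)$. Replacing $\sigma(x,t)$ by $u-v$ and $\tau^k$ by $1$ thus changes the integral by $O(\hd^3)$. The first symmetry in \eqref{sym} gives the corresponding estimate for $u+v$. Consequently the function
\[
V(t)=\min_{\bar u,\bar v\in\R}\int_{-1}^1\big(|u-\bar u|^2+|v-\bar v|^2\big)\,dx
\]
satisfies
\begin{equation}\label{Vavg}
\int_0^{1/2}V\,dt\le\frac{C\delta^2}{N^2}+o(\delta^2).
\end{equation}

\smallskip
\emph{Step 4. Return to $t=0$.}
With $\chi$ as in the proof of Lemma \ref{slice}, put $\mathcal V=\mathcal E_\chi-\frac12(u_\chi^2+v_\chi^2)$. The conservation laws, \eqref{Oj} and \eqref{taylor} give
\begin{align*}
\mathcal V&=\frac12\int\chi\big(|u-u_\chi|^2+|v-v_\chi|^2\big)\,dx+O(\delta^3),\\
\frac{d\mathcal V}{dt}&=\int\chi'(uP-u_\chi P+v_\chi u)\,dx
=-\int\chi'(u-u_\chi)(v-v_\chi)\,dx+O(\delta^3).
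\end{align*}
Thus $|\mathcal V|+|d\mathcal V/dt|\le CV+C\delta^3$. By \eqref{Vavg}, $\mathcal V(0)\le C\delta^2/N^2+o(\delta^2)$.

At $t=0$ the functions $u$ and $v$ have mean zero on $I$. Since $\chi$ is bounded below on $I$,
\[
\int_I(u^2+v^2)\,dx\le C\mathcal V(0)+C\delta^3 .
\]
Finally, $\sd\le|u|+|\log\tau|\le|u|+|v|+\cO_2$. Hence
\[
\int_I\dist(U,U_I)\,dx\le\frac{C\delta}N+o(\delta),
\]
with $C$ depending only on $\gamma$. Fix $N\ge2C$. For all sufficiently small $\delta$ the right side is at most $\delta$, so $I$ is flat. This proves Proposition \ref{key} and completes the proof of Theorem \ref{thm3}. \qed

\end{document}
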